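\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\rmm}{\mathrm{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of twisted $L^p$-operator algebras]{An elementary proof of rigidity for twisted groupoid $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

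\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Hetland and Ortega that, for $p\in[1,\infty)\setminus\{2\}$, a twist over a topologically principal Hausdorff \'etale groupoid with compact unit space is determined by its reduced $L^p$-operator algebra. We show directly that every isometric isomorphism between two such algebras is composition with an isomorphism of the twists. The equality case of H\"older's inequality replaces Lamperti's theorem, and no auxiliary groupoid is constructed. Topological principality is never used, so the theorem holds without it.
\end{abstract}

\maketitle

\section{Introduction}

Norm-closed algebras of operators on $L^p$-spaces include analogs of many familiar $C^*$-algebras. For $p\neq2$ these analogs tend to remember the data from which they were built. The reason is that an $L^p$-space then has few invertible isometries, as Banach \cite{Banach} and Lamperti \cite{Lamperti} showed. For instance, Gardella and Thiel \cite{GT} proved that a locally compact group is determined by its reduced $L^p$-operator algebra, although $\mathbb{Z}_4$ and $\mathbb{Z}_2\times\mathbb{Z}_2$ have the same $C^*$-algebra.

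Choi, Gardella and Thiel \cite{CGT} obtained the corresponding result for topologically principal Hausdorff \'etale groupoids with compact unit space. Hetland and Ortega \cite{HO} extended it to twists: for $p\in[1,\infty)\setminus\{2\}$, the algebras $F^p_\lambda(\cG;\cE)$ and $F^p_\lambda(\cH;\cF)$ of two twists over such groupoids are isometrically isomorphic exactly when there is an isomorphism $\cG\cong\cH$ under which $\cE$ and $\cF$ are properly isomorphic. Their proof adapts the reconstruction theory of Kumjian \cite{Kumjian} and Renault \cite{Renault08}. It finds the unit space through Lamperti's theorem and the $C^*$-core, builds a Weyl groupoid and a Weyl twist out of admissible pairs, and identifies these with $\cG$ and $\cE$.

There are two closely related later developments. Gardella and Gundelach \cite{GG} study embeddings of the algebras of (twisted) effective groupoids by means of Weyl twists, normalizers of the core and actors. Gardella, Palmstr{\o}m and Thiel \cite{GPT1} prove rigidity for untwisted ample Hausdorff groupoids with arbitrary isotropy, and describe the automorphisms in \cite{GPT2}. They recover the compact open bisections as homotopy classes of Moore--Penrose invertible partial isometries, and then apply a reconstruction theorem of Exel. Both approaches also rest on Lamperti's theorem.

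In this paper we prove the theorem of Hetland and Ortega without these tools. The elements of $F^p_\lambda(\cG;\cE)$ are functions on $\cE$, and we show (Theorem \ref{main}) that every isometric isomorphism $\Phi$ has the form
$$\Phi(c)=c\circ\varphi^{-1}$$
for an isomorphism of twists $\varphi$. The proof turns on one observation (Lemma \ref{key}). Let $a,b$ be contractions such that $ab$ and $ba$ are functions on the unit space, and suppose that $ba$ equals $1$ at a unit $x$. Two applications of H\"older's inequality show that the modulus $t$ of any nonzero value of $a$ on $\cE_x$ satisfies $t=t^{(p-1)^2}$. Hence $t=1$, and $a$ is nonzero over exactly one arrow with source $x$. This fact identifies the functions on the unit space, and it also shows where each point of $\cE$ must be sent. Since it holds at every unit, whatever the isotropy, we need neither topological principality nor ampleness. To our knowledge the theorem is new in this generality.

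Several ideas come from earlier work. Lemma \ref{key} is a pointwise version of Banach's description of the isometries of $\ell^p$, and a description of partial isometries plays a similar part in \cite{GPT1}. Replacing $(a,a^*)$ by a pair $(a,b)$ is an idea of \cite{CGT}. The invertible isometries near the identity are used in \cite{GT,GPT2}, and the compatibility of homomorphisms with restriction to the unit space is central in \cite{GG}. Viewing the points of a twist as linear functionals, with the weak$^*$ topology, goes back to Kumjian \cite{Kumjian} and was developed by Donsig and Pitts \cite{DP}. No theorem from these papers is used in the proof of Theorem \ref{main}.

The paper is organized in three further sections. Section 2 contains the definitions and some standard facts, with proofs. Section 3 proves the rigidity theorem. In Section 4, which is not needed for rigidity, we give a short proof of the reconstruction statement of \cite{HO}, that $\cE$ is the Weyl twist of its algebra. We do not treat the separate theorem of \cite{HO} on non-discrete locally compact groups.

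\section{Twists and their reduced $L^p$-operator algebras}

Throughout, $p\in[1,\infty)\setminus\{2\}$ and $q\in(1,\infty]$ is the conjugate exponent. Except in Remark \ref{noncompact}, $\cG$ and $\cH$ are locally compact Hausdorff \'etale groupoids with compact unit spaces. We put $X=\cG^{(0)}$, which is open and closed in $\cG$.

\subsection{Twists over \'etale groupoids.}
We follow \cite{Sims}. A \emph{bisection} is a subset of $\cG$ on which the range and source maps $r,s$ are injective. A \emph{twist} over $\cG$ is a locally trivial central extension
$$X\times\TT\xrightarrow{\ i\ }\cE\xrightarrow{\ \pi\ }\cG$$
of locally compact Hausdorff groupoids. We identify $\cE^{(0)}$ with $X$. We write $z\cdot\eps=i(r(\eps),z)\eps$, and $\cG_x,\cE_x$ for the sets of elements with source $x$. The fibres of $\pi$ are the circles $\TT\cdot\eps$. Local triviality means that $\cG$ is covered by open sets $W$ with a section $S\colon W\to\cE$ such that $(\gamma,z)\mapsto z\cdot S(\gamma)$ is a homeomorphism of $W\times\TT$ onto $\pi^{-1}(W)$. We call such a $W$ \emph{small} if it is a bisection and is either contained in $X$ or disjoint from $X$. The small bisections form a base for the topology of $\cG$.

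\begin{definition}\label{isodef}
Let $\cE$ and $\cF$ be twists over $\cG$ and $\cH$. An \emph{isomorphism of twists} is an isomorphism of topological groupoids $\varphi\colon\cE\to\cF$ such that $\varphi(z\cdot\eps)=z\cdot\varphi(\eps)$ for all $z\in\TT$ and $\eps\in\cE$. It descends to an isomorphism $\theta$ from $\cG=\cE/\TT$ onto $\cH=\cF/\TT$. If $\cG=\cH$ and $\theta=\mathrm{id}$, it is called \emph{proper}.
\end{definition}

\subsection{The reduced algebra.}
Let $\Sigma_c(\cG;\cE)$ be the space of all $a\in C_c(\cE)$ with $a(z\cdot\eps)=za(\eps)$. Fix a lift $\tilde\gamma\in\cE$ of each $\gamma\in\cG$, with $\tilde x=x$ for $x\in X$. The product and the involution are
\begin{equation}\label{conv}
(ab)(\eps)=\sum_{\gamma\in\cG_{s(\eps)}}a(\eps\tilde\gamma^{-1})\,b(\tilde\gamma),
\qquad a^*(\eps)=\overline{a(\eps^{-1})}.
\end{equation}
The terms of the sum do not depend on the lifts. For $x\in X$, left convolution gives a representation $\lambda_x$ on $\ell^p(\cG_x)$, in which $a$ acts by the matrix
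\begin{equation}\label{matrix}
\lambda_x(a)=\big(a(\tilde\gamma\tilde\eta^{-1})\big)_{\gamma,\eta\in\cG_x}.
\end{equation}
We say that $a$ is \emph{supported over} $K\subseteq\cG$ if it vanishes off $\pi^{-1}(K)$. If $K$ is a bisection, the matrix \eqref{matrix} has at most one nonzero entry in each row and column, so $\norm{\lambda_x(a)}\le\norm{a}_\infty$. By a partition of unity, $\Sigma_c(\cG;\cE)$ is spanned by functions supported over compact subsets of small bisections. Thus $\norm{a}=\sup_{x\in X}\norm{\lambda_x(a)}$ is finite, and $F^p_\lambda(\cG;\cE)$ is defined as the completion of $\Sigma_c(\cG;\cE)$ in this norm. From now on $A=F^p_\lambda(\cG;\cE)$.

The first lemma is the $L^p$-version of \cite[Proposition II.4.2]{Renault80}; compare \cite[Section 4]{CGT} and \cite[Section 6]{HO}.

\begin{lemma}\label{functions}
The inclusion $\Sigma_c(\cG;\cE)\subseteq C_0(\cE)$ extends to an injective contraction $A\to C_0(\cE)$. When the elements of $A$ are regarded as functions in this way, the product is given by \eqref{conv}, and for all $a\in A$ and $x\in X$,
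\begin{equation}\label{rowcol}
\big\|(a(\tilde\gamma))_{\gamma\in\cG_x}\big\|_p\le\norm{a},\qquad
\big\|(a(\tilde\gamma^{-1}))_{\gamma\in\cG_x}\big\|_q\le\norm{a}.
\end{equation}
\end{lemma}

\begin{proof}
Every value of $a\in\Sigma_c(\cG;\cE)$ has the modulus of an entry of some $\lambda_x(a)$. So $\norm{a}_\infty\le\norm{a}$ and the inclusion extends. By continuity, \eqref{matrix} holds for all $a\in A$, which gives injectivity. The vectors in \eqref{rowcol} are the column and the row of $\lambda_x(a)$ indexed by $x$. The product formula computes the column of $\lambda_x(a)\lambda_x(b)$ indexed by $x$.
\end{proof}

Restriction to $X$ identifies the elements of $A$ supported over $X$ isometrically with $C(X)$, and the constant function $1$ is the unit of $A$. By \eqref{conv},
\begin{equation}\label{module}
(fag)(\eps)=f(r(\eps))\,a(\eps)\,g(s(\eps))\qquad(a\in A,\ f,g\in C(X)).
\end{equation}

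\begin{definition}
An element $a\in A$ \emph{peaks at} $\delta\in\cE$ if $a(\delta)=1=\norm{a}$.
\end{definition}

In that case \eqref{rowcol} forces $a$ to vanish on $\cE_{s(\delta)}\setminus\TT\cdot\delta$, and hence
\begin{equation}\label{peak}
(ca)(\eps)=c(\eps\delta^{-1})\qquad(c\in A,\ \eps\in\cE_{s(\delta)}).
\end{equation}

Let $K$ be a compact subset of a small bisection $W$ with section $S$, and let $h\in C_c(W)$ satisfy $0\le h\le1$ and $h|_K=1$. Put $a(z\cdot S(\gamma))=zh(\gamma)$ for $\gamma\in W$, and $a=0$ off $\pi^{-1}(W)$. We call $a$ a \emph{bump over $K$}.

\begin{lemma}\label{bump}
\begin{enumerate}
\item If $a$ is a bump over $K$, then $a$ and $a^*$ are contractions, $a^*a$ and $aa^*$ lie in $C(X)$, and $a^*a=1$ on $s(K)$. Every $c\in\Sigma_c(\cG;\cE)$ supported over $K$ equals $af$ for some $f\in C(X)$ vanishing off $s(K)$.
\item For every $\delta\in\cE$, some bump over $\{\pi(\delta)\}$ peaks at $\delta$.
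\item The functions in $A$ separate the points of $\cE$ and generate its topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $a$ and $a^*$ are bounded by $1$ and supported over the bisections $W$ and $W^{-1}$. Since $W^{-1}W$ and $WW^{-1}$ lie in $X$, \eqref{conv} gives $a^*a,aa^*\in C(X)$, with $(a^*a)(s(\gamma))=h(\gamma)^2$ for $\gamma\in W$. Given $c$, put $f(s(\gamma))=c(S(\gamma))$ for $\gamma\in W$, and $f=0$ off $s(W)$.

(2) Multiply $S$ by a constant so that $S(\pi(\delta))=\delta$.

(3) The bump in (2) takes the value $z$ at $z\cdot\delta$, and $W$ can be chosen to miss any given arrow other than $\pi(\delta)$. So $A\subseteq C_0(\cE)$ separates the points of the compact space $\cE\cup\{\infty\}$. The evaluation map of this space into $\CC^A$ is a continuous injection, and therefore an embedding.
\end{proof}

\section{Rigidity of the reduced algebras}

\subsection{Recovering the unit space.}
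We need the following equality case of H\"older's inequality. If $\norm{\xi}_p\le1$, $\norm{\zeta}_q\le1$ and $\sum_j\xi_j\zeta_j=1$, then
\begin{equation}\label{holder}
|\zeta_j|=|\xi_j|^{p-1}\qquad\text{whenever }\xi_j\neq0.
\end{equation}
Indeed, for $p>1$ each of the inequalities $|\xi_j\zeta_j|\le|\xi_j|^p/p+|\zeta_j|^q/q$ must be an equality, so $|\xi_j|^p=|\zeta_j|^q$. For $p=1$ the same is true of the inequalities $|\xi_j\zeta_j|\le|\xi_j|$.

The next lemma is the only place where $p\ne2$ is used.

\begin{lemma}\label{key}
Let $a,b\in A$ be contractions with $ab,ba\in C(X)$, and let $x\in X$ satisfy $(ba)(x)=1$. Then $a$ peaks at a point of $\cE_x$.
\end{lemma}

\begin{proof}
We have
$$\sum_{\gamma\in\cG_x}b(\tilde\gamma^{-1})a(\tilde\gamma)=(ba)(x)=1,$$
so $a(\eps)\neq0$ for some $\eps\in\cE_x$. By \eqref{rowcol} and \eqref{holder},
$$|b(\eps^{-1})|=|a(\eps)|^{p-1}\ne0.$$
Evaluating $(ab)a=a(ba)$ at $\eps$ and using \eqref{module}, we get $(ab)(r(\eps))=(ba)(x)=1$. The same argument therefore applies with $(b,a,\eps^{-1})$ in place of $(a,b,\eps)$, and gives
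$$|a(\eps)|=|b(\eps^{-1})|^{p-1}=|a(\eps)|^{(p-1)^2}.$$
Since $(p-1)^2\neq1$, it follows that $|a(\eps)|=1$. Thus $a$ peaks at $\overline{a(\eps)}\cdot\eps$.
\end{proof}

\begin{corollary}\label{diagonal}
The subalgebra $C(X)$ is the linear span of the invertible elements $u\in A$ with $\norm{u}=\norm{u^{-1}}=1$ and $\norm{u-1}<1$.
\end{corollary}

\begin{proof}
Let $u$ be such an element and let $x\in X$. By Lemma \ref{key}, applied to $u$ and $u^{-1}$, the function $u$ is nonzero on only one circle in $\cE_x$. This circle is $\TT\cdot x$, because $|u(x)-1|<1$. Hence $u\in C(X)$. Conversely, if $f\in C(X)$ is real and $\norm{f}\le\frac12$, then $u_\pm=\sqrt{1-f^2}\pm if$ are such elements, and $2if=u_+-u_-$.
\end{proof}

\subsection{Recovering the twist.}
We can now prove the main result.

\begin{theorem}\label{main}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\cE$ and $\cF$ be twists over locally compact Hausdorff \'etale groupoids $\cG$ and $\cH$ with compact unit spaces. For every isometric algebra isomorphism $\Phi\colon F^p_\lambda(\cG;\cE)\to F^p_\lambda(\cH;\cF)$ there is a unique isomorphism of twists $\varphi\colon\cE\to\cF$ such that
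\begin{equation}\label{formula}
\Phi(c)(\varphi(\eps))=c(\eps)\qquad(c\in F^p_\lambda(\cG;\cE),\ \eps\in\cE).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the unit spaces.}
By Corollary \ref{diagonal}, $\Phi$ restricts to an isomorphism of $C(X)$ onto $C(\cH^{(0)})$. This is induced by a homeomorphism, which we use to identify $\cH^{(0)}$ with $X$. Then $\Phi(f)=f$ for $f\in C(X)$. If $a$ is a bump over $K$, then $\Phi(a)$ and $\Phi(a^*)$ are contractions whose products are $aa^*$ and $a^*a$. So Lemma \ref{key} gives
\begin{equation}\label{image}
\Phi(a)\text{ peaks at a point of }\cF_x\text{ for every }x\in s(K).
\end{equation}

\emph{Step 2: $\Phi(c)(x)=c(x)$ for all $c\in A$ and $x\in X$.}
By linearity and continuity, we may assume that $c\in\Sigma_c(\cG;\cE)$ is supported over a compact subset $K$ of a small bisection. If $K\subseteq X$, then $\Phi(c)=c$. Otherwise $c|_X=0$, and we must show that $g=\Phi(c)|_X\in C(X)$ is zero.

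Write $c=af$ as in Lemma \ref{bump}(1), so that $\Phi(c)=\Phi(a)f$. Suppose that $g(x)\ne0$. Then $x\in s(K)$ and $\Phi(a)(x)\ne0$. By \eqref{image}, $\Phi(a)$ is nonzero on only one circle in $\cF_x$, which must be $\TT\cdot x$. Thus $\Phi(c)$ vanishes on $\cF_x\setminus\TT\cdot x$ whenever $g(x)\neq0$. By \eqref{module} this says that $\Phi(c)g=g^2$. Applying $\Phi^{-1}$ gives $cg=g^2$, and restricting to $X$ gives $g^2=0$.

\emph{Step 3: the map $\varphi$.}
Let $\eps\in\cE$ and $y=r(\eps)$, and take a bump $a$ over $\{\pi(\eps^{-1})\}$ that peaks at $\eps^{-1}$. By \eqref{image}, $\Phi(a)$ peaks at $\eta^{-1}$ for some $\eta\in\cF$ with $r(\eta)=y$. For every $c\in A$, \eqref{peak} and Step 2 give
$$c(\eps)=(ca)(y)=\big(\Phi(c)\Phi(a)\big)(y)=\Phi(c)(\eta).$$
Put $\varphi(\eps)=\eta$. By Lemma \ref{bump}(3), the identity \eqref{formula} determines $\varphi$, and it shows that $\varphi$ is continuous, commutes with the action of $\TT$, and fixes $X$ pointwise. The same construction for $\Phi^{-1}$ gives a continuous inverse.

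\emph{Step 4: $\varphi$ is multiplicative.}
We have $r\circ\varphi=r$ by construction. Let $\delta\in\cE$ and let $a$ peak at $\delta$. By \eqref{formula}, $\Phi(a)$ peaks at $\varphi(\delta)$. For $f\in C(X)$ we get
$$f(s(\delta))=(af)(\delta)=(\Phi(a)f)(\varphi(\delta))=f(s(\varphi(\delta))),$$
so $s\circ\varphi=s$. Finally, if $s(\eps)=s(\delta)$, then \eqref{peak} gives, for every $c\in A$,
$$c(\eps\delta^{-1})=(ca)(\eps)=\big(\Phi(c)\Phi(a)\big)(\varphi(\eps))=\Phi(c)\big(\varphi(\eps)\varphi(\delta)^{-1}\big).$$
Hence $\varphi(\eps\delta^{-1})=\varphi(\eps)\varphi(\delta)^{-1}$, and $\varphi$ is an isomorphism of twists.
\end{proof}

Conversely, if $\varphi$ is an isomorphism of twists, then $c\mapsto c\circ\varphi^{-1}$ preserves the product \eqref{conv}. It also preserves the matrices \eqref{matrix} when the lifts are matched by $\varphi$, so it extends to an isometric isomorphism. In view of Definition \ref{isodef} we obtain the following statement, which for topologically principal groupoids is the main result of \cite{HO}.

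\begin{corollary}\label{rigidity}
Let $p$, $\cG$, $\cH$, $\cE$ and $\cF$ be as in Theorem \ref{main}. The algebras $F^p_\lambda(\cG;\cE)$ and $F^p_\lambda(\cH;\cF)$ are isometrically isomorphic if and only if there is an isomorphism of topological groupoids $\cG\cong\cH$ under which $\cE$ and $\cF$ are properly isomorphic.
\end{corollary}

A normalized continuous $2$-cocycle $\sigma$ on $\cG$ gives the twist $\cG\times\TT$ with product $(\alpha,z)(\beta,w)=(\alpha\beta,zw\overline{\sigma(\alpha,\beta)})$. Its algebra is the reduced $\sigma$-twisted convolution algebra $F^p_\lambda(\cG,\sigma)$. An isomorphism between two such twists has the form $(\gamma,z)\mapsto(\theta(\gamma),zu(\gamma))$ with $u\colon\cG\to\TT$ continuous. Multiplicativity says exactly that the two cocycles differ, after transport by $\theta$, by the coboundary of $u$.

\begin{corollary}
Let $\sigma$ and $\rho$ be normalized continuous $2$-cocycles on $\cG$ and $\cH$. The algebras $F^p_\lambda(\cG,\sigma)$ and $F^p_\lambda(\cH,\rho)$ are isometrically isomorphic if and only if $\sigma$ is cohomologous to $\rho\circ(\theta\times\theta)$ for some isomorphism $\theta\colon\cG\to\cH$.
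\end{corollary}

\begin{remark}\label{noncompact}
Compactness of the unit spaces can also be dropped. Suppose that $X$ is not compact, or equivalently that $A$ is not unital. Adjoin to $\cG$ one unit $\infty$ that compactifies $X$, and adjoin to $\cE$ a circle over it. The algebra of the new twist is $A\oplus\CC1$. For $b$ in this algebra, $|b(\infty)|\le\sup_{x\in X}|b(x)|$, so
$$\norm{b}=\sup_{x\in X}\norm{\lambda_x(b)}=\sup\{\norm{bc}: c\in A,\ \norm{c}\le1\}.$$
The second equality holds because every finitely supported vector in $\ell^p(\cG_x)$ is fixed by a contraction in $C_c(X)$. Thus an isometric isomorphism extends isometrically to the unitizations, and Theorem \ref{main} applies. The resulting $\varphi$ matches the two circles at infinity, since these are the sets on which the original algebras vanish.
\end{remark}

\section{The Weyl twist}

Hetland and Ortega deduce rigidity from the statement that $\cE$ is the Weyl twist of $A$. We now prove that statement as well. It does require a hypothesis on the isotropy. We assume that $\cG$ is \emph{effective}: every open subset of $\{\gamma:r(\gamma)=s(\gamma)\}$ lies in $X$. This holds if $\cG$ is \emph{topologically principal}, that is, if the units with trivial isotropy are dense. Indeed, for such an open subset $O$, the open set $s(O\setminus X)$ consists of units with nontrivial isotropy, and so it is empty.

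We recall the definitions from \cite[Sections 2 and 3]{CGT} and \cite[Section 7]{HO}. The \emph{$C^*$-core} of $A$ is the span of the elements $k$ such that $\norm{e^{itk}}=1$ for all real $t$. Real functions on $X$ have this property. Conversely, for such a $k$, Corollary \ref{diagonal} gives $e^{itk}\in C(X)$ for small $t$, and differentiation gives $k\in C(X)$. So the core is $C(X)$.

An \emph{admissible pair} is a pair $\rn=(a,b)$ in $A$, together with a homeomorphism $\alpha_\rn\colon U_\rn\to V_\rn$ between open subsets of $X$, such that:
\begin{enumerate}
\item[(A1)] $bfa$ and $afb$ lie in $C(X)_+$ for all $f\in C(X)_+$;
\item[(A2)] $U_\rn=\{ba>0\}$ and $V_\rn=\{ab>0\}$;
\item[(A3)] $bfa=(f\circ\alpha_\rn)\,ba$ on $U_\rn$ for $f\in C_0(V_\rn)$, and $agb=(g\circ\alpha_\rn^{-1})\,ab$ on $V_\rn$ for $g\in C_0(U_\rn)$.
\end{enumerate}
The product $(a,b)(c,d)=(ac,db)$ of two admissible pairs is admissible for the composite partial homeomorphism \cite[Proposition 3.2]{CGT}.

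The \emph{Weyl groupoid} $\cG_A$ consists of the germs $[\alpha_\rn,x]$ with $x\in U_\rn$. The \emph{Weyl twist} $\cE_A$ consists of the classes $[[\rn,x]]$ with $x\in U_\rn$, where $[[(a,b),x]]=[[(c,d),x]]$ means that $af=cg$ for some $f,g\in C(X)$ with $f(x),g(x)>0$. The class $[[\rn,x]]$ has source $x$ and range $\alpha_\rn(x)$, and
\begin{gather*}
[[\rn,\alpha_\rmm(x)]]\,[[\rmm,x]]=[[\rn\rmm,x]],\qquad z\cdot[[(a,b),x]]=[[(\bar za,zb),x]],\\
i_A(x,z)=z\cdot[[(1,1),x]],\qquad \pi_A([[\rn,x]])=[\alpha_\rn,x].
\end{gather*}
The basic open sets of $\cE_A$ are $\{z\cdot[[\rn,x]]:x\in U,\ z\in V\}$, with $U\subseteq U_\rn$ and $V\subseteq\TT$ open. Those of $\cG_A$ are their images under $\pi_A$.

\begin{remark}
We have corrected two conventions of the arXiv version of \cite{HO}. There the equivalence relation also requires $\bar fb=\bar gd$. The class of the admissible pair $(1,2)$ would then lie over a unit without being in the image of $i_A$. Also, $z$ acts there by $(za,\bar zb)$. This suits functions with $a(z\cdot\eps)=\bar za(\eps)$, as in \cite{Renault08}, but for the functions used here and in \cite{HO} it gives the opposite twist.
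\end{remark}

\begin{theorem}
If $\cG$ is effective, there are isomorphisms of topological groupoids $\psi\colon\cE_A\to\cE$ and $\theta\colon\cG_A\to\cG$ such that $\psi\circ i_A=i$ and $\pi\circ\psi=\theta\circ\pi_A$.
\end{theorem}

\begin{proof}
For an admissible pair $\rn=(a,b)$, consider the open set
$$W_\rn=\{\pi(\eps):a(\eps)\ne0,\ s(\eps)\in U_\rn\}.$$
By (A2) and \eqref{conv}, $s(W_\rn)=U_\rn$. Let $\pi(\eps)\in W_\rn$ have source $x$ and range $y$. Evaluating $a(bfa)=(ab)fa$ at $\eps$ gives
$$(bfa)(x)=(ab)(y)f(y)\qquad(f\in C(X)).$$
Taking $f=1$ shows that $(ab)(y)=(ba)(x)>0$, so $y\in V_\rn$. Then (A3) shows that $y=\alpha_\rn(x)$. As in \cite{Renault08,CGT}, the open sets $W_\rn W_\rn^{-1}$ and $W_\rn^{-1}W_\rn$ therefore consist of isotropy, and so they lie in $X$. Hence $W_\rn$ is a bisection inducing $\alpha_\rn$.

It follows that for $x\in U_\rn$ there is a unique $\tau_\rn(x)\in\cE_x$ with $a(\tau_\rn(x))>0$. In a local trivialization one sees that $(x,z)\mapsto z\cdot\tau_\rn(x)$ is a homeomorphism of $U_\rn\times\TT$ onto $\pi^{-1}(W_\rn)$, with inverse $\eps\mapsto(s(\eps),a(\eps)/|a(\eps)|)$. Define $\psi([[\rn,x]])=\tau_\rn(x)$. This is well defined by \eqref{module}.

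For injectivity, let $\rmm=(c,d)$ satisfy $\tau_\rmm(x)=\tau_\rn(x)$. Choose $f\in C_c(s(W_\rn\cap W_\rmm))$ with $f(x)=1$, and put $g=f\,(a\circ\tau_\rmm)/(c\circ\tau_\rmm)$, extended by zero. Then $g(x)>0$ and $af=cg$.

For surjectivity, let $a$ be a bump that peaks at $\eps$, defined by $h\in C_c(W)$. For $f\in C(X)$, the elements $a^*fa$ and $afa^*$ are the functions $s(\gamma)\mapsto h(\gamma)^2f(r(\gamma))$ and $r(\gamma)\mapsto h(\gamma)^2f(s(\gamma))$, $\gamma\in W$, extended by zero. So $(a,a^*)$ is admissible, and $\psi([[(a,a^*),s(\eps)]])=\eps$.

The map $\psi$ preserves sources and ranges, commutes with $\TT$, and satisfies $\psi\circ i_A=i$. It carries the basic open sets of $\cE_A$ onto a base of $\cE$, so it is a homeomorphism. It is multiplicative because, for $\rn=(a,b)$, $\rmm=(c,d)$ and $y=\alpha_\rmm(x)\in U_\rn$, \eqref{conv} gives
$$(ac)\big(\tau_\rn(y)\tau_\rmm(x)\big)=a(\tau_\rn(y))\,c(\tau_\rmm(x))>0.$$

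Finally, the maps $\alpha_\rn$ and $\alpha_\rmm$ agree on $s(W_\rn\cap W_\rmm)$. Conversely, if they agree on an open set $O\subseteq U_\rn\cap U_\rmm$, then $W_\rn OW_\rmm^{-1}$ is an open set of isotropy, so $W_\rn O=W_\rmm O$. Thus $[\alpha_\rn,x]=[\alpha_\rmm,x]$ if and only if $\pi(\tau_\rn(x))=\pi(\tau_\rmm(x))$. Hence $\psi$ descends to a groupoid isomorphism $\theta\colon\cG_A\to\cG$, and $\theta$ carries the basic open sets of $\cG_A$ onto a base of $\cG$.
\end{proof}

\end{document}
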